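# Distributive varieties of monoids beyond the aperiodic case

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify all non-periodic varieties of monoids whose subvariety lattice is distributive. More generally, we classify the distributive varieties that satisfy no identity $x^2\approx x^{2+d}$ with $d\ge1$. We also remove the aperiodicity hypothesis from Gusev's classification of distributive varieties with central idempotents. Apart from varieties of Clifford monoids, a variety in either class is distributive if and only if it is modular and omits one specific finite monoid.

## 1. Known results and the main theorem

All varieties are varieties of monoids. A variety is *distributive* (*modular*) if its subvariety lattice is. Put
$$\mathbf A_k=\operatorname{var}\{x^k\approx x^{k+1},\ x^ky\approx yx^k\}.$$
The varieties of aperiodic monoids with central idempotents are exactly the subvarieties of the $\mathbf A_k$.

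A *pattern* is a word $q$ without repeated letters, with the following extra data. Each letter is marked *left* or *right*, and the letters of each mark are linearly ordered. These orders need not agree with the order of the letters in $q$. A pattern is *alternating* if adjacent letters have different marks. Using new letters $t_z$, put
$$L=\prod_{z\text{ left}}zt_z,\qquad R=\prod_{z\text{ right}}t_zz,$$
with the products taken in the given orders. Let $\mathcal P$ consist of all identities
$$L\,xqx\,R\approx L\,x^2q\,R, \tag{1}$$
$$L_1\,xyt\,L_2\,xqy\,R\approx L_1\,yxt\,L_2\,xqy\,R, \tag{2}$$
and the mirror images of (2). Here $q$ is any pattern, possibly empty, and $L=L_1L_2$ is any factorization that cuts no factor $zt_z$. Let $\mathcal R$ consist of
$$\alpha:\ xzytxy\approx xzytyx,\qquad \beta:\ xzxyty\approx xzyxty,$$
and let $\mathcal R^\delta$ be its mirror image. Note that $\beta$ is its own mirror image up to renaming.

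Let $\Sigma_1,\Sigma_2,\Sigma_3$ be obtained by adding $x^2y\approx yx^2$ to $\mathcal P,\mathcal R,\mathcal R^\delta$ respectively, and put
$$\Sigma_4=\{x^2y\approx xyx\},\qquad \Sigma_5=\{yx^2\approx xyx\}.$$

**Theorem A** (Gusev [2, Theorem 1.1]). *A subvariety of $\mathbf A_k$ is distributive if and only if it satisfies one of $\Sigma_1,\dots,\Sigma_5$.*

Gusev extended this to aperiodic monoids with commuting idempotents [3], and then to all aperiodic monoids [4]. The last result, the strongest known to me, adds 29 sporadic varieties to the five series of Theorem A. All three classifications assume aperiodicity. The variety $\mathbf{Com}$ of commutative monoids is a classical non-periodic distributive example [8].

The survey [6] asks for a description of all distributive varieties modulo groups (Problem 6.9). It also asks for the modular varieties that have central idempotents or contain $\mathbf{Com}$.

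The *index* of a variety is the least $a\ge0$ such that it satisfies $x^a\approx x^b$ for some $b>a$. If there is no such $a$, the index is $\infty$; this means that the variety is non-periodic, or equivalently that it contains $\mathbf{Com}$. Let $M=M(x^2y,yx^2)$ be the Rees quotient of the free monoid by the ideal of words that are factors of neither $x^2y$ nor $yx^2$.

**Main Theorem.** *Let $\mathbf V$ be any variety of index at least $3$ (including $\infty$), or a variety of index $2$ with central idempotents. The following are equivalent.*

*(a) $\mathbf V$ is distributive.*

*(b) $\mathbf V$ is modular and $M\notin\mathbf V$.*

*(c) For some $n\ge2$, $\mathbf V$ satisfies $x^ny\approx yx^n$ together with either*

- *(I) $x^{n+1}y\approx x^nyx$ and one of $\Sigma_1,\dots,\Sigma_5$; or*
- *(II) $x^2\approx x^{n+2}$ and one of $\mathcal P,\mathcal R,\mathcal R^\delta$.*

No assumption on subgroups is made. In index at least $3$, no assumption on idempotents is made either.

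**Corollary 1.** *The non-periodic distributive varieties are exactly the joins $\mathbf{Com}\vee\mathbf W$, where $\mathbf W$ is a distributive variety of aperiodic monoids with central idempotents.*

**Corollary 2.** *A variety with central idempotents is distributive if and only if it satisfies (c), or equals $\mathbf G$ or $\mathbf G\vee\mathbf{SL}$ for a distributive variety $\mathbf G$ of periodic groups. Here $\mathbf{SL}$ is the variety of semilattice monoids.*

This solves Problem 6.9 of [6] for all varieties of index at least $3$ and for all varieties with central idempotents. The implication (b)$\Rightarrow$(a) strengthens Theorem A even for aperiodic varieties.

## 2. Conventions and quoted facts

For a word $w$ and a set $S$ of letters, $w(S)$ is obtained by retaining the letters of $S$, and $w_S$ by deleting them. A letter is *simple* in $w$ if it occurs once, and *multiple* if it occurs more than once. The simple letters cut $w$ into *blocks*, which may be empty. A word is an *isoterm* for a variety if it is equivalent in that variety to no other word. We write $\mathbf V\{\Sigma\}$ for the subvariety of $\mathbf V$ defined by $\Sigma$, and $\mathbf C_k=\mathbf{Com}\wedge\mathbf A_k$.

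We use the following elementary facts.

**(F1)** An identity holds in $\mathbf U\wedge\mathbf U'$ if and only if its sides are joined by a finite *derivation*, each step of which holds in $\mathbf U$ or in $\mathbf U'$. So a common isoterm for $\mathbf U$ and $\mathbf U'$ is an isoterm for their meet. A step using a defining identity $s\approx s'$ may be taken to interchange $p\varphi(s)p'$ and $p\varphi(s')p'$, where $\varphi$ is a substitution.

**(F2)** Let $\theta(\mathbf U)=\{(a,b):\mathbf U\models x^a\approx x^b\}$, a congruence on $(\mathbb N_0,+)$. The map $\theta$ sends joins to intersections and meets to joins. A congruence on $\mathbb N_0$ other than equality is determined by its index and period, and the lattice operations are $(\max,\operatorname{lcm})$ and $(\min,\gcd)$. Hence the congruence lattice of $\mathbb N_0$ is distributive. A variety contains $\mathbf C_k$ if and only if its index is at least $k$.

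**(F3)** Identities of a variety of index at least $2$ preserve the sets of simple and of multiple letters. If the variety is also non-commutative, then $xy$ is an isoterm, and the order of the simple letters is preserved.

**(F4)** Suppose $xyx$ is an isoterm for $\mathbf U$. Let each letter occur at most twice in $w$, and at most once in each block. Then every word $\mathbf U$-equivalent to $w$ arises by permuting letters within blocks. To see this, consider the words $w(x,t)$ with $t$ simple.

Besides Theorem A, we quote three results.

**(K1)** [5, Proposition 3.1] The variety generated by $M$ is modular but not distributive. Its index is $3$.

**(K2)** [2, §5, proof of necessity] If $\mathbf W\subseteq\mathbf A_k$ satisfies none of $\Sigma_1,\dots,\Sigma_5$, then at least one of the following holds:

- $M\in\mathbf W$;
- $\mathbf W$ is not modular;
- $LxqxR$ is an isoterm for $\mathbf W$ for some non-empty alternating pattern $q$.

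Indeed, that proof uses distributivity only to exclude $M$, to exclude these isoterms, and to exclude certain varieties proved to be non-modular.

**(K3)** [7, Lemma 3.8], also [2, Lemma 4.6]. If every letter of $h$ is multiple in $pxhxp'$, then $\Sigma_1$ implies $pxhxp'\approx px^2hp'$.

## 3. A non-modularity result

Gusev [2, Proposition 3.4] showed that the isoterms in (K2) force non-distributivity. We use his idea of moving two occurrences of a letter inside a rigid word, and obtain non-modularity.

**Proposition 3.** *Let $q_0$ be a non-empty alternating pattern, with associated words $L_0,R_0$. If $L_0xq_0xR_0$ is an isoterm for $\mathbf V$, then $\mathbf V$ is not modular.*

*Proof.* Since $xq_0x$ is a factor of an isoterm, $xyx$ is an isoterm. Somewhere in this factor, the first occurrence of one letter in $L_0xq_0xR_0$ is immediately followed by the second occurrence of another. The identity $\beta$ would interchange them, so $\mathbf V$ violates $\beta$. By (F4), both sides of $\beta$ are isoterms.

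It follows that $LqR$ is an isoterm for every alternating pattern $q$. Indeed, (F4) allows only a permutation of $q$, and restriction to $\{z,z',t_z,t_{z'}\}$ shows that adjacent letters $z,z'$ of $q$ keep their relative order.

*Construction.* Take a long word $q=z_1\cdots z_N$ of distinct letters with alternating marks, whose first and last marks are those of $q_0$. Choose pairwise disjoint scattered subwords $K_1,\dots,K_4$, each with the same sequence of marks as $q_0$, such that:

- $K_1$ begins with $z_1$, and $K_2$ begins with $z_3$;
- $K_3$ ends with $z_N$, and $K_4$ ends with $z_{N-2}$;
- all their other letters are among $z_4,\dots,z_{N-3}$.

Order the letters of each mark as follows: those of $K_1$, an unused letter, those of $K_2$, those of $K_3$, another unused letter, those of $K_4$, and then the rest. Inside each $K_i$ use the orders of $q_0$. Let $\rho(z)$ count the letters below $z$ that have the same mark. Then
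$$\rho(z_3)\ge\rho(z_1)+2,\qquad \rho(z_{N-2})\ge\rho(z_N)+2. \tag{3}$$
For $0\le i\le j\le N$ put
$$w_{i,j}=L\,z_1\cdots z_i\;x\,z_{i+1}\cdots z_j\,x\;z_{j+1}\cdots z_N\,R.$$
Call $z_{i+1}\cdots z_j$ the *window* of $w_{i,j}$.

*Claim 1. If the window of $w_{i,j}$ contains $K_s$ and $\mathbf V\models w_{i,j}\approx w$, then $w$ is some $w_{i',j'}$ whose window contains $K_s$.*

We have $w_x=LqR$. Restricting $w_{i,j}$ to $x$, the letters $z$ of $K_s$ and their $t_z$ gives a renamed copy of the assumed isoterm. Thus $x$ occurs twice in $w$, and its occurrences enclose $K_s$. No simple letter separates them, because $xtx$ is an isoterm. This proves the claim.

*Claim 2. Suppose $w_{i,j}=p\varphi(w_{g,h})p'$ and $\varphi(x)$ is non-empty. Then $\varphi(x)=x$, and each $\varphi(z_l)$ is empty or a letter of $q$. On the letters of $q$ that it does not erase, $\varphi$ is injective and preserves marks and orders. It maps the window of $w_{g,h}$ onto that of $w_{i,j}$.*

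No letter occurs more than twice in $w_{i,j}$, and no factor of length two occurs twice. So each multiple letter is either erased or sent to a single multiple letter, injectively, with first occurrence going to first occurrence. The letter $x$ is the only multiple letter whose occurrences lie in one block. Hence $\varphi(x)=x$, and the block containing $x$ is mapped into the block containing $x$. The mark of $z_l$ records whether its occurrence in this block is its second or its first. The orders record the positions of the other occurrences. Both are therefore preserved, and the claim follows.

Now put
$$\mathbf X=\mathbf V\{w_{0,N}\approx w_{2,N}\},\quad \mathbf Y=\mathbf V\{w_{0,N}\approx w_{0,N-2}\},\quad \mathbf Z=\mathbf V\{w_{0,N-2}\approx w_{2,N-2}\}.$$

We show that $\{w_{0,N},w_{1,N},w_{2,N}\}$ is closed under $\mathbf X$-equivalence. For $\mathbf V$-steps, use Claim 1 with $K_2$ and $K_3$. By Claim 2, a non-trivial application of $w_{0,N}\approx w_{2,N}$ moves the first $x$ across $\varphi(z_1z_2)$ within its block. A move to the left stays in the set. For a move to the right from $w_{i,N}$ we have $\varphi(q)=z_{i+1}\cdots z_N$, and there are three cases.

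- If $i=0$, the move has length at most $2$.
- If $i=1$, then $z_1$ is erased, since $z_1$ and $z_2$ have different marks. The move has length at most $1$.
- If $i=2$, then $\varphi(z_1)\ne z_3$. Otherwise the $\rho(z_3)-1$ letters of the window below $z_3$ would be images of letters below $z_1$, contrary to (3). So $z_1$ is erased. Then $z_2$ is erased too, since $z_2$ and $z_3$ have different marks.

This proves closure. Symmetrically, using $K_1$, $K_4$ and the second inequality in (3), the set $\{w_{0,N},w_{0,N-1},w_{0,N-2}\}$ is closed under $\mathbf Y$-equivalence. Hence $w_{0,N}$ is an isoterm for $\mathbf X\vee\mathbf Y$.

It is also an isoterm for $\mathbf Z$. Claim 1, with $K_1$ and $K_3$, deals with $\mathbf V$-steps. By Claim 2, the windows in the identity defining $\mathbf Z$ are too short for that identity to apply non-trivially. So $w_{0,N}$ is an isoterm for $(\mathbf X\vee\mathbf Y)\wedge\mathbf Z$, and this variety differs from $\mathbf X$.

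On the other hand, $\mathbf X\subseteq\mathbf Z$. To see this, erase $z_{N-1},z_N$ in the identity defining $\mathbf X$. Restore their outer occurrences by substituting for their letters $t_z$, and prefix $z_{N-1}z_N$ to the image of the first letter of $R$, which is simple. The result is the identity defining $\mathbf Z$. In the same way $\mathbf Y\models w_{2,N}\approx w_{2,N-2}$. Thus $\mathbf Y\wedge\mathbf Z$ satisfies
$$w_{0,N}\approx w_{0,N-2}\approx w_{2,N-2}\approx w_{2,N}.$$
Hence $\mathbf X\vee(\mathbf Y\wedge\mathbf Z)=\mathbf X\ne(\mathbf X\vee\mathbf Y)\wedge\mathbf Z$, and the modular law fails. ∎

Together with (K2), this gives the following.

**Corollary 4.** *A modular subvariety of $\mathbf A_k$ that omits $M$ satisfies one of $\Sigma_1,\dots,\Sigma_5$.*

## 4. Lifting identities from an aperiodic subvariety

Fix $n\ge2$ and put $k=2n+2$. Consider the identities
$$x^{n+1}y\approx x^nyx, \tag{H}$$
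$$x^n\,xyty\approx x^n\,yxty,\qquad x^n\,ytyx\approx x^n\,ytxy. \tag{T}$$
Call a variety *tame* (for this $n$) if it satisfies $x^ny\approx yx^n$ and either (H), or both $x^2\approx x^{n+2}$ and (T).

When $x^n$ is central, (H) implies (T). So every tame variety satisfies
$$h^n\,p\,hy\,p'\approx h^n\,p\,yh\,p' \tag{4}$$
for all words $h,p,p'$ and every letter $y$ occurring in $pp'$.

**Lemma 5.** *Let $\mathbf U$ satisfy $x^ny\approx yx^n$ and $x^2\approx x^{n+2}$. Suppose it satisfies either $\beta$, or both $xytxy\approx yxtxy$ and its mirror image. Then $\mathbf U$ is tame. In particular, every variety satisfying (c) is tame.*

*Proof.* The substitution $z\mapsto x^{n-1}$ turns $\beta$ into the first identity of (T). In $xytxy\approx yxtxy$, substitute $x\mapsto x^{n+1}$ and $t\mapsto tx^{n-1}$. This gives
$$x^{n+1}ytx^{2n}y\approx yx^{n+1}tx^{2n}y.$$
The factor $x^{2n}$ is central and $x^{3n+1}\approx x^{n+1}$, so the first identity of (T) follows again. The second follows by symmetry. Finally, $xytxy\approx yxtxy$ is (2) for the empty pattern. ∎

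For tame $\mathbf U$, let $e(\mathbf U)$ be the least $e\ge1$ such that $\mathbf U$ satisfies
$$x^{n+e}y\approx x^nyx^e. \tag{5}$$
It exists because $e=n$ works. Under (H) it equals $1$.

**Lemma 6.** *Let $\mathbf U$ be tame.*

1. *If its index is at most $1$, then $\mathbf U$ is commutative.*
2. *If $\mathbf U\models x^ayx^b\approx x^{a'}yx^{b'}$, then $e(\mathbf U)$ divides $b-b'$. Moreover, (5) holds exactly for the multiples $e$ of $e(\mathbf U)$.*
3. *If $x$ occurs in a word $h$, then $h^k$ is $\mathbf U$-equivalent to a word with the factor $x^n$.*

*Proof.* (1) Choose a positive multiple $N$ of $n$ with $x\approx x^{N+1}$. Substitute $t\mapsto y^{N-1}$ in the first identity of (T), and multiply by $x^{N-n}$. Since $N$th powers are central, we get $x^{N+1}y^{N+1}\approx y^{N+1}x^{N+1}$.

(2) This is clear under (H), so assume $x^2\approx x^{n+2}$. Let $F$ be the $\mathbf U$-free monoid on $x,y$. Then $f=x^n$ is a central idempotent, and $g=fx$ is a unit of $fF$. Identity (5) says that $g^e$ commutes with $\bar y=fy$. The integers with this property form the subgroup $e(\mathbf U)\mathbb Z$. The given identity yields $g^a\bar yg^b=g^{a'}\bar yg^{b'}$ and $g^{a+b}=g^{a'+b'}$. So $g^{b'-b}$ commutes with $\bar y$.

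(3) The word $h^k$ has a factor $v^{2n+1}$, where $v=xr$ is a cyclic conjugate of $h$. Every letter of $r$ occurs in $v$, so (4) gives
$$v^{n+1}x^jr^jv\approx v^{n+1}x^jvr^j=v^{n+1}x^{j+1}r^{j+1}.$$
By induction, $v^{2n+1}\approx v^{n+1}x^nr^n$. ∎

**Proposition 7 (lifting).** *A tame variety $\mathbf U$ satisfies $u\approx v$ if and only if the following conditions hold.*

- *(L1) $\mathbf U\wedge\mathbf A_k\models u\approx v$.*
- *(L2) $\mathbf U\models u(x)\approx v(x)$ for every letter $x$.*
- *(L3) If $x$ is multiple in $u$, and $t$ is simple in both $u$ and $v$, then the numbers of occurrences of $x$ after $t$ in $u$ and in $v$ are congruent modulo $e(\mathbf U)$.*

*Proof.* Necessity follows by deleting letters and applying Lemma 6(2).

For sufficiency, (L2) is enough if $\mathbf U$ is commutative. So assume it is not. By Lemma 6(1) and (F3), $xy$ is an isoterm for $\mathbf U$, and hence for $\mathbf U\wedge\mathbf A_k$. Thus $u$ and $v$ have the same simple letters in the same order. Below, $\approx$ means equivalence in $\mathbf U$.

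Call $x$ *loose* in $w$ if $w$ is equivalent to a word with the factor $x^n$. A loose letter is multiple, and it stays loose when other letters are deleted.

Let $s$ be a word without $x$, with simple letters $t_1,\dots,t_r$ in this order. For $\mathbf a=(a_0,\dots,a_r)$, put $s[\mathbf a]=x^{a_0}\psi(s)$, where $\psi(t_i)=t_ix^{a_i}$ and $\psi$ fixes the other letters. Clearly $s\approx s'$ implies $s[\mathbf a]\approx s'[\mathbf a]$.

If $x$ is loose in $w$, then
$$w\approx w_x[\mathbf a]\quad\text{for some }\mathbf a\text{ with }a_0\ge n. \tag{6}$$
Indeed, take $w'\approx w$ with the factor $x^n$. Move this factor to the front, and use (4) to move every other $x$ to the beginning of its block. This gives $w'\approx w'_x[\mathbf a]\approx w_x[\mathbf a]$.

By (6), if $x$ is loose in $w$ and $y$ is loose in $w_x$, then $y$ is loose in $w$, because $\psi$ fixes $y$. So deleting a loose letter does not affect which other letters are loose.

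We have $\mathbf U\wedge\mathbf A_k=\mathbf U\{x^k\approx x^{k+1}\}$, since modulo the added identity $x^k$ equals the central power $x^{kn}$. By (L1), there is a derivation from $u$ to $v$ consisting of $\mathbf U$-steps and steps
$$ph^kp'\longleftrightarrow ph^{k+1}p'$$
with $h$ non-empty. By Lemma 6(3), all letters of $h$ are loose in both of these words. Deleting those letters makes the two words equal. So the set of loose letters is constant along the derivation.

We now use induction on the number of distinct letters in $uv$. If the derivation has only $\mathbf U$-steps, we are done. Otherwise some letter $x$ is loose in both $u$ and $v$. The pair $u_x,v_x$ satisfies (L1)–(L3), so $u_x\approx v_x$ by induction. Put $s=u_x$. By (6),
$$u\approx s[\mathbf a],\qquad v\approx s[\mathbf b],\qquad a_0,b_0\ge n.$$
Using (5), we may assume that $a_i,b_i<e(\mathbf U)$ for $i\ge1$.

By the necessity part, conditions (L2) and (L3) pass from the pair $u,v$ to the pair $s[\mathbf a],s[\mathbf b]$. Condition (L3) gives $a_i=b_i$ for all $i\ge1$. Condition (L2) then gives $x^{a_0+c}\approx x^{b_0+c}$, where $c=a_1+\dots+a_r$.

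Under (H) we have $c=0$. Otherwise, multiply by $x^{(n-1)c}$ and use $x^2\approx x^{n+2}$. In both cases $x^{a_0}\approx x^{b_0}$. Hence $s[\mathbf a]\approx s[\mathbf b]$, and so $u\approx v$. ∎

## 5. Proof that (a)$\Rightarrow$(b)$\Rightarrow$(c)

The first implication follows from (K1). For the second we need a consequence of modularity alone.

**Proposition 8.** *Every modular variety $\mathbf V$ of index at least $3$ satisfies $x^ny\approx yx^n$ and $x^{n+1}y\approx x^nyx$ for some $n\ge2$. In particular, its idempotents are central.*

*Proof.* For $d\ge1$ put
$$\mathbf X_d=\mathbf V\{xyx\approx x^{d+1}yx\approx xyx^{d+1}\}.$$
Since $\mathbf C_3\subseteq\mathbf V\wedge\mathbf A_3$, modularity gives
$$(\mathbf X_d\vee\mathbf C_3)\wedge\mathbf A_3=(\mathbf X_d\wedge\mathbf A_3)\vee\mathbf C_3.$$
In $\mathbf X_d\wedge\mathbf A_3$ we have $x^2\approx x^3$. So $x^2$ is central there, and $xyx\approx x^2yx\approx x^2y$. Both sides of the displayed equality therefore satisfy $x^2y\approx xyx$.

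The set $\{x^2y,xyx,yx^2\}$ is a $\mathbf C_3$-class and consists of isoterms for $\mathbf A_3$. By (F1), $\mathbf X_d\vee\mathbf C_3$ itself satisfies $x^2y\approx xyx$. Hence so does $\mathbf X_d$.

Write $(a,b)\sim(a',b')$ if $\mathbf V\models x^ayx^b\approx x^{a'}yx^{b'}$. This is a congruence on $(\mathbb N_0^2,+)$, so the differences of equivalent pairs form a subgroup $\Lambda\le\mathbb Z^2$.

Consider a derivation of $x^2y\approx xyx$ in $\mathbf X_d$. Since $\mathbf C_2\subseteq\mathbf X_d$, all its words have the form $x^ayx^b$. A $\mathbf V$-step changes $(a,b)$ by an element of $\Lambda$. Any other step changes it by an element of $d\mathbb Z^2$. Thus
$$(1,-1)\in\Lambda+d\mathbb Z^2\quad\text{for every }d\ge1.$$
In the finitely generated abelian group $\mathbb Z^2/\Lambda$, only zero is divisible by every $d$. So $(1,-1)\in\Lambda$, and there is an $m$ such that
$$(a+1,b)\sim(a,b+1)\quad\text{whenever }a,b\ge m. \tag{7}$$

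The identities added in $\mathbf X_d$ cannot change whether $b=0$. So some $\mathbf V$-step of the derivation has the form $(a,0)\sim(a',b')$ with $b'>0$. Let $N\ge m(a+1)$. Applying this relation $m$ times gives $(N,0)\sim(A,B)$ with $A,B\ge m$. By (7),
$$(N+1,0)\sim(A+1,B)\sim(A,B+1)\sim(N,1).$$
By symmetry, $(0,N+1)\sim(1,N)$ for all large $N$. Iterating both relations gives $(2N,0)\sim(N,N)\sim(0,2N)$. So $n=2N$ works for large $N$. ∎

Now assume (b).

**Index at least 3.** By Proposition 8, for some $n$ the variety $\mathbf V$ is tame with $e(\mathbf V)=1$. By Corollary 4, $\mathbf V\wedge\mathbf A_k$ satisfies some $\Sigma_i$. Each identity of $\Sigma_i$ preserves the number of occurrences of every letter. By Proposition 7, $\mathbf V$ satisfies $\Sigma_i$. So (I) holds.

**Index 2 with central idempotents.** Choose $n\ge2$ with $\mathbf V\models x^2\approx x^{n+2}$. Then $x^n$ is idempotent and hence central.

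*Case 1: $xyx$ is not an isoterm for $\mathbf V$.* We first show that $\mathbf G=\mathbf V\{x\approx x^{n+1}\}$ is commutative, by a known argument (compare [1]). If it were not, $xy$ would be an isoterm for $\mathbf G\vee\mathbf C_2$, and hence for $(\mathbf G\vee\mathbf C_2)\wedge\mathbf A_2$. By modularity this variety equals $(\mathbf G\wedge\mathbf A_2)\vee\mathbf C_2$, which is commutative. This is a contradiction. In particular, all groups in $\mathbf V$ are abelian.

Let $a,b\in F\in\mathbf V$ and $f=a^nb^n$. Then $fa$ and $fb$ are units of the homomorphic image $fF$ of $F$, so they commute. Thus $\mathbf V\models x^ny^nxy\approx x^ny^nyx$.

By the case assumption, $\mathbf V\models xyx\approx x^iyx^j$ with $i\ge2$ or $j\ge2$. Hence $\mathbf V\models xyx\approx x^nxyx$. So $w\approx x^nw$ whenever $x$ is multiple in $w$. It follows that adjacent occurrences of multiple letters can always be interchanged. Therefore $\mathbf V$ satisfies $\mathcal R$, and (II) holds.

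*Case 2: $xyx$ is an isoterm for $\mathbf V$.* It is then an isoterm for $\mathbf W=\mathbf V\wedge\mathbf A_2=\mathbf V\wedge\mathbf A_k$. By Corollary 4, $\mathbf W$ satisfies $\Sigma_1$, $\Sigma_2$ or $\Sigma_3$.

Let $u\approx v$ be one of (2), $\alpha$, $\beta$ or their mirror images, and suppose that it holds in $\mathbf W$. By (F4), no word in the $\mathbf W$-class of $u$ repeats a letter inside a block. Such words are square-free, so they are isoterms for $\mathbf A_2$. By (F1), $\mathbf V\models u\approx v$.

This gives (II) if $\mathbf W$ satisfies $\Sigma_2$ or $\Sigma_3$. If $\mathbf W$ satisfies $\Sigma_1$, then $\mathbf V$ satisfies the identities (2) and their mirror images, so it is tame by Lemma 5. The identities (1) only permute letters within a block, so they satisfy (L2) and (L3). They hold in $\mathbf V$ by Proposition 7. Thus $\mathbf V$ satisfies $\mathcal P$, and (II) holds. ∎

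## 6. Proof that (c)$\Rightarrow$(a)

Let $\mathbf W\subseteq\mathbf A_k$. Say that a word $w$ *absorbs* $x$ in $\mathbf W$ if $\mathbf W\models w\approx wx^k$. Note that $wx^k\approx w_xx^k$ holds in $\mathbf A_k$.

Absorption is preserved by $\mathbf W$-equivalence. It also passes from $w$ to every *$x$-instance* of $w$, meaning a word $p\varphi(w)p'$ with $\varphi(x)=x$. Moreover,
$$\text{if }\mathbf W\models x^aw\approx x^bw\text{ with }a\ne b,\text{ then }x^aw\text{ absorbs }x, \tag{8}$$
because iteration makes the exponent arbitrarily large.

The next lemma is related to [2, Lemma 4.2].

**Lemma 9.** *Let $\mathbf W\subseteq\mathbf A_k$ satisfy some $\Sigma_i$. Suppose $\mathbf W\models u\approx v$ and $u$ does not absorb $x$. Then $u(x)=v(x)$. If also $\mathbf W\models x^2\approx x^3$ and $x$ is multiple in $u$, then $u(x,t)=v(x,t)$ for every simple letter $t$ of $u$.*

*Proof.* Suppose $\mathbf W$ is commutative or satisfies $\Sigma_4$ or $\Sigma_5$. Then $u$ is equivalent to a word with the factor $u(x)$. The first assertion follows from (8), and the hypotheses of the second cannot all hold.

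So assume that $\mathbf W$ is non-commutative and satisfies $\Sigma_1$, $\Sigma_2$ or $\Sigma_3$. Its index is then at least $2$. By (F3), $u$ and $v$ have the same simple letters $t_1,\dots,t_r$ in the same order, and we may assume that $x$ is multiple in both. Retaining only $x,t_1,\dots,t_r$ gives an identity of $\mathbf W$:
$$f=x^{a_0}t_1x^{a_1}\cdots t_rx^{a_r}\ \approx\ g=x^{b_0}t_1x^{b_1}\cdots t_rx^{b_r}.$$

In $\mathbf W$, the occurrences of $x$ in each block of $u$ can be brought together. For $\Sigma_1$ this is (K3). For $\Sigma_2$, the identities $\alpha$ and $\beta$ let a non-first occurrence of $x$ pass any other multiple letter. The case of $\Sigma_3$ is dual. So $u$ is equivalent to an $x$-instance of $f$. Hence neither $f$ nor $g$ absorbs $x$.

Suppose $\sum a_i\ne\sum b_i$. Delete as many letters $t_i$ from $f\approx g$ as possible while keeping its sides non-absorbing, and keep the same notation for the result. By (8), $r\ge1$.

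If some $a_i$ is even, move the central factor $x^{a_i}$ across an adjacent letter $t_j$. This turns $f$ into an $x$-instance of $f_{t_j}$. So $f_{t_j}$ does not absorb $x$, contrary to our choice. The same applies to the $b_i$. Thus all exponents are odd. Then $f\approx x^aw$ and $g\approx x^bw$ with $w=xt_1x\cdots t_rx$ and $a\ne b$. This contradicts (8), and proves the first assertion.

For the second, return to the original $f,g$ and assume $x^2\approx x^3$. Any word with the factor $x^2$ absorbs $x$, so all $a_i,b_i\le1$. Let $i_1<\dots<i_m$ and $j_1<\dots<j_m$ be the positions of the exponents $1$ in $f$ and $g$ respectively. Here $m\ge2$.

Suppose $f\ne g$, and take the least $h$ with $(i_h,i_{h+1})\ne(j_h,j_{h+1})$. Interchanging $f$ and $g$ if necessary, we may assume that either $i_{h+1}<j_{h+1}$, or $i_{h+1}=j_{h+1}$ and $i_h>j_h$. In both cases the interval $[i_h,i_{h+1}]$ contains at most one of $j_1,\dots,j_m$.

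Delete all $t_l$ with $i_h<l\le i_{h+1}$, obtaining $f'\approx g'$. The word $f'$ has the factor $x^2$, so $g'$ absorbs $x$. But $g$ is an $x$-instance of $g'$, which is a contradiction. So $f=g$. ∎

Let $\mathbf V$ be any variety satisfying (c), and put $k=2n+2$. By Lemma 5, all subvarieties of $\mathbf V$ are tame. The variety $\mathbf V\wedge\mathbf A_k$ satisfies some $\Sigma_i$; in case (II) this is because it satisfies $x^2\approx x^3$ and hence $x^2y\approx yx^2$. So it is distributive by Theorem A.

For $\mathbf U\subseteq\mathbf V$ put
$$\Phi(\mathbf U)=\bigl(\mathbf U\wedge\mathbf A_k,\ \theta(\mathbf U),\ e(\mathbf U)\bigr).$$
This takes values in a product of three distributive lattices: the subvariety lattice of $\mathbf V\wedge\mathbf A_k$, the dual of the congruence lattice of $\mathbb N_0$, and the positive integers under divisibility. By Proposition 7, $\Phi$ is injective. It remains to show that each coordinate is a lattice homomorphism. For $\theta$ this is (F2).

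**The third coordinate.** By Lemma 6(2), $e(\mathbf U\vee\mathbf U')=\operatorname{lcm}(e(\mathbf U),e(\mathbf U'))$, and $e(\mathbf U\wedge\mathbf U')$ divides $d=\gcd(e(\mathbf U),e(\mathbf U'))$.

If $\mathbf U$ or $\mathbf U'$ is commutative, then $d=1$. Otherwise both have index at least $2$, so a derivation of (5) in their meet consists of words $x^ayx^b$. By Lemma 6(2), each step changes $b$ by a multiple of $d$. In both cases $e(\mathbf U\wedge\mathbf U')=d$.

**The first coordinate.** It clearly preserves meets. Put
$$\mathbf W=\mathbf U\wedge\mathbf A_k,\qquad \mathbf W'=\mathbf U'\wedge\mathbf A_k,\qquad \mathbf J=(\mathbf U\vee\mathbf U')\wedge\mathbf A_k.$$
Clearly $\mathbf W\vee\mathbf W'\subseteq\mathbf J$. Let $u\approx v$ hold in both $\mathbf W$ and $\mathbf W'$. We must show that it holds in $\mathbf J$.

Let $S$ be the set of letters of $uv$ that $u$ absorbs in both $\mathbf W$ and $\mathbf W'$. We claim that $u$ absorbs every $x\in S$ in $\mathbf J$.

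- *Case (I).* Both $\mathbf W$ and $\mathbf W'$ satisfy $u(x)\approx x^k$ and $u\approx u(x)u_x$. The first identity holds in $\mathbf J$, because $\theta(\mathbf J)=\theta(\mathbf W)\cap\theta(\mathbf W')$ by (F2). The second holds in $\mathbf U$ and $\mathbf U'$ by Proposition 7, since $e(\mathbf U)=e(\mathbf U')=1$. The claim follows.
- *Case (II).* Apply Proposition 7 to $u\approx ux^{nk}$ in $\mathbf U$. Condition (L1) holds by the choice of $S$. Condition (L3) holds because $e(\mathbf U)$ divides $n$. Condition (L2) holds because $\mathbf U$ has the same index as $\mathbf W$ and has period dividing $n$. The same argument applies to $\mathbf U'$, and the claim follows.

By symmetry, $v$ also absorbs every $x\in S$ in $\mathbf J$.

Next, $u_S\approx v_S$ holds in $\mathbf W$ and $\mathbf W'$. Each of its letters fails to be absorbed by $u$ in at least one of these varieties. By Lemma 9, each letter therefore occurs equally often in $u_S$ and $v_S$. This gives (L2) for both $\mathbf U$ and $\mathbf U'$. Condition (L3) is automatic in case (I), and follows from the second assertion of Lemma 9 in case (II).

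By Proposition 7, $u_S\approx v_S$ holds in $\mathbf U$ and $\mathbf U'$. So $\mathbf J$ satisfies
$$u\approx u_S\prod_{x\in S}x^k\approx v_S\prod_{x\in S}x^k\approx v.$$

Thus $\Phi$ is a lattice embedding, and $\mathbf V$ is distributive. The Main Theorem is proved. ∎

## 7. Corollaries and scope

*Proof of Corollary 1.* A non-periodic distributive variety $\mathbf V$ satisfies (I). By Proposition 7, every identity common to $\mathbf{Com}$ and $\mathbf V\wedge\mathbf A_k$ holds in $\mathbf V$. So $\mathbf V=\mathbf{Com}\vee(\mathbf V\wedge\mathbf A_k)$.

Conversely, let $\mathbf W\subseteq\mathbf A_n$ be distributive, with $n\ge2$. By Theorem A it satisfies $x^ny\approx yx^n$ and (I). These identities hold in $\mathbf{Com}$, and hence in $\mathbf{Com}\vee\mathbf W$. ∎

*Proof of Corollary 2.* Section 6 shows that (c) implies distributivity, whatever the index. The Main Theorem covers index at least $2$. A variety of index at most $1$ with central idempotents consists of Clifford monoids. It is classical that such a variety is $\mathbf G$ or $\mathbf G\vee\mathbf{SL}$ for a periodic group variety $\mathbf G$. The subvariety lattice of $\mathbf G\vee\mathbf{SL}$ is the product of that of $\mathbf G$ with a two-element chain. ∎

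**Family (II) is needed.** Let $G$ be cyclic of order $n\ge2$. Make $B_n=G\cup(G\times G)\cup\{0\}$ a monoid by setting $g(h,h')=(gh,h')$ and $(h,h')g=(h,h'g)$, with the product of any two pairs equal to $0$.

Then $B_n$ satisfies $x^2\approx x^{n+2}$ and $x^ny\approx yx^n$. It also satisfies $\mathcal P$, $\mathcal R$ and $\mathcal R^\delta$. Indeed, if a multiple letter takes a value outside $G$, both sides vanish; otherwise the values of all multiple letters commute. So $B_n$ generates a distributive variety.

However, $B_n$ violates $x^{m+1}y\approx x^myx$ for every $m$, so it lies in no variety $\mathbf{Com}\vee\mathbf A_m$. Also, $B_2$ satisfies $\Sigma_1,\Sigma_2,\Sigma_3$. By Proposition 8, none of these three systems alone defines a modular variety. Thus simply dropping the aperiodicity identities from Theorem A would give a false statement.

**What is not settled here.** After the present results and [4], Problem 6.9 of [6] remains only for varieties of index at most $2$ that have both non-trivial groups and non-central idempotents. The modular varieties containing $M$ are not classified here, although Proposition 8 applies to them.
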